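# The Distance Conjecture from a Single String

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 4d $\mathcal N=1$ theories with axionic shift symmetries, the Weak Gravity Conjecture (WGC) for a BPS string is known to make its tension fall exponentially along its own flow. Extending this to all infinite distance limits has required the Distant Axionic String Conjecture or growth assumptions on the couplings. We show that the WGC for one string solution, charged under all axions, gives the exponential bound throughout the saxionic cone, in the geodesic distance and with the same optimal rate. Without any shift symmetry the bound holds on average over the axions, and pointwise if the decay constants are bounded and the elementary strings obey the WGC. For field spaces with a normal crossing boundary, we derive the existence of a light string in every infinite distance limit instead of assuming it. The bound survives arbitrary bounded corrections to the Kähler potential and descends to supersymmetric valleys with their intrinsic metric.

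## 1 Introduction

The Swampland program [1] looks for properties shared by all effective field theories (EFTs) that can be completed to quantum gravity. Two of its central proposals are the WGC [2] and the Swampland Distance Conjecture (SDC) [3]. Lanza, Marchesano, Martucci and Valenzuela [4] connected them in 4d $\mathcal N=1$ EFTs. A BPS string drives the scalars along a straight line in the saxionic cone. If its charge and tension obey $\mathcal Q\ge\gamma\mathcal T$ in Planck units, then

$$
\mathcal T\le \mathcal T_0\,e^{-\gamma\, d_{\rm flow}},\tag{1.1}
$$

where $d_{\rm flow}$ is the length travelled along that line. Since $\mathcal T$ bounds the squared cut-off, this is the SDC with rate $\lambda=\gamma/2$.

The argument has three restrictions. It controls only the flows on which the WGC is imposed. It needs a continuous axionic shift symmetry. Finally, it reaches general limits only through the Distant Axionic String Conjecture (DASC), which asserts that each limit is the endpoint of such a flow [4,5].

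Later work has addressed the first restriction under further assumptions. Grimm, Lanza and Li [6] pass from the family of all linear test paths to whole growth sectors, when the couplings are monomially or polynomially tamed. Grieco, Ruiz and Valenzuela [7] study general trajectories for $K=-\log P(s)$ with $P$ homogeneous, and observe that the string charged under all axions has the slowest rate. In $\mathcal N=1$ compactifications, however, such classical forms of $K$ can receive important quantum corrections [8]. Monnee [9] has obtained lower bounds on Weil–Petersson distances, which complement the upper bounds needed here.

With exact shift symmetry, and the WGC for every charge at every point, one could simply apply (1.1) ray by ray. We show that much less is needed.

* **One string suffices** (Theorem 1). The WGC along a single flow in the interior of the cone gives $\mathcal T\le Ce^{-\gamma d}$ for an elementary string at every point, with $d$ the geodesic distance. No homogeneity or tameness is assumed. Without shift symmetry the bound holds for axion averages, and we give conditions under which it is pointwise.
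* **The DASC is not needed** (Theorem 2). At a normal crossing boundary, which may include components at finite distance, the WGC for one charge singles out a string that becomes exponentially light. Under a tameness condition on finitely many functions of one variable, its flow has infinite length.
* **The bound is stable** (Theorem 3). It holds for $K=-\log P+O(1)$ without control of the derivatives of the correction. If the metric components are bounded, it also holds intrinsically on every analytic subvariety.

These are statements about BPS tensions. The step from a light string to a tower of states is physical input that we take from [4]. We do not address the results of [4] on membranes.

Some of our tools have precedents. Cauchy–Schwarz estimates for lengths in Hessian metrics are used in convex optimisation [10]. Integral bounds on the distance function control diameters of Kähler metrics with continuous potentials [11]. The comparison of means and maxima in Appendix A is classical [12].

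Section 2 defines tension and charge without shift symmetry. Sections 3, 4 and 5 derive the three results, and Section 6 concludes. Three technical steps are collected in the appendices.

## 2 BPS strings without shift symmetries

We set $M_{\rm P}=1$. The field space $\mathcal M$ is connected, with metric $2K_{\alpha\bar\beta}\,d\phi^\alpha d\bar\phi^{\bar\beta}$, and $d(p)$ is the geodesic distance from a fixed point $p_0$. Inequalities between vectors are componentwise, $\mathbf v_i$ are the standard basis vectors, and $\mathbf 1=(1,\dots,1)$. Constants $C$ are independent of the point and may change from line to line.

### 2.1 Asymptotic charts

A *chart* is a holomorphic map from

$$
X=\{t=a+is\in\mathbb C^N/\mathbb Z^N:\ s^i>-2\}
$$

to $\mathcal M$, such that the pulled-back metric has a smooth, single-valued Kähler potential $K$ that is bounded above. In the variables $z^i=e^{2\pi it^i}$, $X$ is a punctured polydisc. The map need not be injective, so we only use that $K$ is plurisubharmonic. Our statements concern the region $s\ge0$.

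A perturbative regime of [4] with a rational polyhedral saxionic cone gives a chart. One takes one coordinate $t^i$ for each generator of the cone, measured from a point deep inside it, and holds the other fields fixed. Positivity of the BPS tensions makes $K$ bounded above.

Charts also arise without any symmetry. Suppose $\mathcal M$ is the complement of a normal crossing divisor in a compact complex manifold, as is true of every smooth quasi-projective variety [13]. Then finitely many punctured polydiscs cover $\mathcal M$, since a disc on which nothing degenerates is covered by two punctured discs. The condition on $K$ is then an assumption, which plays the role of BPS positivity.

### 2.2 Tension, charge and the WGC

In the absence of a potential, any holomorphic profile of the scalars on the transverse plane gives a local BPS string solution [14]. The string of charge $\mathbf e\in\mathbb Z^N_{\ge0}$ through $p$ is

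$$
t=t(p)+\mathbf e\,(x+i\sigma),\qquad x\simeq x+1,\quad \sigma\ge0,\tag{2.1}
$$

with core at $\sigma=\infty$. Let $k(\sigma)=\int_0^1K\,dx$ be the mean of $K$ around the string. We define

$$
\mathcal T=-\tfrac12k',\qquad \mathcal Q^2=\tfrac12k''=\int_0^1 2K_{i\bar\jmath}\,e^ie^j\,dx .\tag{2.2}
$$

Their values at $\sigma=0$ are denoted $\mathcal T_{\mathbf e}(p)$ and $\mathcal Q_{\mathbf e}(p)$. For the elementary charge $\mathbf v_j$ we write $\mathcal T_j$ and $\mathcal Q_j$. With shift symmetry these are exactly the tension and charge of [4].

In general $k$ is convex and bounded above, hence non-increasing. Therefore

$$
\mathcal T\ge0,\qquad \mathcal T'=-\mathcal Q^2 .
$$

The difference $\mathcal T(\sigma)-\mathcal T(\infty)$ is the gradient energy per unit length inside the circle at $\sigma$. The charge $\mathcal Q$ is the root mean square decay constant on that circle. Neither interpretation needs a symmetry.

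A string *obeys the WGC with factor* $\gamma>0$ if

$$
\mathcal Q\ge\gamma\,\mathcal T\qquad\text{for all }\sigma\ge0 .\tag{2.3}
$$

Geometrically this is a linear isoperimetric inequality for a holomorphic punctured disc. It holds for every string if $|\nabla K|\le2/\gamma$, by the Cauchy–Schwarz inequality. Integrating $\mathcal T'\le-\gamma^2\mathcal T^2$ gives

$$
\mathcal T(\sigma)\le\frac1{\gamma^2\sigma},\qquad k(0)-k(\sigma)\le\frac2{\gamma^2}\log\big(1+\gamma^2\mathcal T(0)\,\sigma\big).\tag{2.4}
$$

In particular the string obeys the weaker *integrated WGC*

$$
k(\sigma)\ge-\frac2{\gamma^2}\log(1+\sigma)-C .\tag{2.5}
$$

### 2.3 Averaging over the axions

Let $\langle\cdot\rangle$ be the average over $a\in[0,1]^N$ at fixed $s$, and set

$$
\bar K=\langle K\rangle,\qquad \ell_i=-\tfrac12\partial_i\bar K,\qquad G_{ij}=\tfrac12\partial_i\partial_j\bar K ,
$$

where $\partial_i=\partial/\partial s^i$. Derivatives in $a$ average to zero. So for real $v$,

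$$
\langle 2K_{i\bar\jmath}v^iv^j\rangle=G_{ij}v^iv^j,\qquad \langle\mathcal T_{\mathbf e}\rangle=\mathbf e\cdot\ell,\qquad\langle\mathcal Q^2_{\mathbf e}\rangle=G_{ij}e^ie^j .\tag{2.6}
$$

Thus $\bar K$ is convex and non-increasing in each variable. Comparing $\bar K$ at $s$ and $s-\mathbf v_i$ gives

$$
0\le\ell_i(s)\le\tfrac12\big(\sup K-\bar K(s)\big),\qquad s\ge0 .\tag{2.7}
$$

Let $D_0$ be the maximum of $d$ on the torus $s=0$. Define

$$
\hat d(s)=D_0+\inf\{G\text{-length of paths from }0\text{ to }s\text{ in the orthant }s\ge 0\}.
$$

We say that the *decay constants are bounded* if $\mathcal Q_j(p)\le C$ for all $j$ and all $p$ with $s\ge0$.

**Lemma 1.** *One always has $\langle d\rangle\le\hat d$. If $K$ is shift symmetric, then $d(p)\le\hat d(s)$ for every $p=(a,s)$. If the decay constants are bounded, then $d(p)\le\hat d(s)+C$.*

*Proof.* Lift a path in the orthant at constant $a$. By (2.6) and Cauchy–Schwarz, the average length of the lifts is at most the $G$-length. With shift symmetry every lift has exactly that length. If the decay constants are bounded, the axion tori have bounded diameter, and each contains a point with $d\le\langle d\rangle$. ∎

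## 3 From one string flow to the saxionic cone

### 3.1 The length of a segment

The derivation of (1.1) compares $\mathcal Q$ with $\mathcal T$ at every point of a flow. The following estimate needs only the values of $\bar K$ at its two ends.

**Lemma 2.** *Let $y,v\ge0$, $R>0$ and $s=y+Rv$. Let $L$ be the $G$-length of the segment from $y$ to $s$, and put $\tau(\sigma)=v\cdot\ell(y+\sigma v)$. Suppose that*

$$
\bar K(y)-\bar K(s)\le\frac2{\gamma^2}\log(1+R)+B .
$$

*Then, with $A=\gamma^2\big(\tau(0)/2+B/4\big)$,*

$$
\gamma L\le\log(1+R)+A,\qquad \tau(R)\le\frac{2e^{A-1}}{\gamma^2}\,e^{-\gamma L}.\tag{3.1}
$$

*Proof.* The speed $q$ along the segment satisfies $q^2=-\tau'$. Integrate the inequality

$$
\gamma q\le\frac{\gamma^2}2(1+\sigma)q^2+\frac1{2(1+\sigma)}
$$

over $[0,R]$. An integration by parts gives

$$
\int_0^R(1+\sigma)q^2\,d\sigma=\tau(0)-(1+R)\tau(R)+\tfrac12\big(\bar K(y)-\bar K(s)\big).
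$$

Hence

$$
\gamma L\le\log(1+R)+A-\xi,\qquad \xi=\frac{\gamma^2}2(1+R)\tau(R)\ge0 .
$$

This proves the first bound. It also gives $\tau(R)e^{\gamma L}\le2\gamma^{-2}e^A\,\xi e^{-\xi}$, and $\xi e^{-\xi}\le e^{-1}$ proves the second. ∎

The term $-\xi$ is what preserves the rate. The hypothesis allows $\tau(R)$ to be much larger than $1/R$, but when this happens the segment is correspondingly short.

### 3.2 Distance Conjecture

**Theorem 1.** *Suppose that one string (2.1), with $s(p)\ge 0$ and all $e^i\ge1$, obeys the WGC with factor $\gamma$, or only its integrated form (2.5). For any $s\ge0$, let $s^j$ be the largest saxion. Then*

$$
\gamma\,\hat d(s)\le\log(1+s^j)+C,\qquad\langle\mathcal T_j\rangle\le C\,e^{-\gamma\hat d(s)}\le C\,e^{-\gamma\langle d\rangle}.\tag{3.2}
$$

*Moreover, the pointwise bound*

$$
\boxed{\ \mathcal T_j(p)\le C\,e^{-\gamma\,d(p)}\ }\tag{3.3}
$$

*holds at every $p$ with $s\ge0$ in either of the following cases:*

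*(a) $K$ is shift symmetric;*

*(b) the decay constants are bounded and $s^j\mathcal T_j(p)\le C$. The last condition holds if the elementary strings obey the WGC with any common positive factor.*

*Proof.* Let $m(\sigma)$ be the maximum of $K$ on the torus $s=\sigma\mathbf 1$. Appendix A shows that, for $\sigma\ge0$,

$$
K\le m(\sigma)\ \text{ on }\ s\ge\sigma\mathbf 1,\qquad \bar K(\sigma\mathbf 1)\ge m(\sigma)-C .\tag{3.4}
$$

At parameter $\sigma$ the given string lies in $s\ge\sigma\mathbf 1$, so $m(\sigma)\ge k(\sigma)$. Put $R=s^j$, which we may take to be positive. Monotonicity of $\bar K$ and (2.5) give

$$
\bar K(s)\ge\bar K(R\mathbf 1)\ge k(R)-C\ge-\frac2{\gamma^2}\log(1+R)-C .
$$

Apply Lemma 2 with $y=0$ and $v=s/R$. Since $v\le\mathbf 1$, we have $\tau(0)\le\mathbf 1\cdot\ell(0)$, so $A$ is bounded independently of $s$. Since $v^j=1$ and $\ell\ge0$, we have $\tau(R)\ge\ell_j(s)=\langle\mathcal T_j\rangle$. Together with $\hat d\le D_0+L$, this proves (3.2).

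Case (a) now follows from Lemma 1. In case (b), Lemma 1 gives $\gamma d(p)\le\log(1+s^j)+C$. This proves (3.3) for $s^j\ge1$, and the remaining region is compact. Finally, the elementary string through $p$ extends backwards to $s^j=0$. If it obeys the WGC, then (2.4) bounds $s^j\mathcal T_j(p)$. ∎

In the setting of [4], case (a) applies and the elementary strings are EFT strings. The cut-off then obeys $\Lambda\le Ce^{-\gamma d/2}$ along every path in the region $s\ge0$. This includes degenerate limits and arbitrary hierarchies among the saxions.

### 3.3 The rate is optimal

Let $\mathcal M$ be the full domain over the cone $s>0$, with $K=-\log P(s)$. Take $P$ homogeneous of degree $n$, with $G$ positive definite and all $\ell_i>0$.

Homogeneity gives $s\cdot\ell=n/2$ and $G_{ij}s^j=\ell_i$, so $|\nabla K|^2=2n$. Every string therefore obeys the WGC with $\gamma=\sqrt{2/n}$.

On the ray $s=\rho s_0$, $\rho\ge 1$, the potential $K$ drops by $n\log\rho$. The distance from $s_0$ is thus at least $\gamma^{-1}\log\rho$, and

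$$
\mathcal T_j=\ell_j(s_0)/\rho\ge\ell_j(s_0)\,e^{-\gamma d}\qquad\text{for every }j .
$$

So the rate in (3.3) cannot be increased for any such $P$.

The hypothesis on the charge is also needed. Take $K=-\log s_1-s_2^{\alpha}$ with $0<\alpha<1$. The string $\mathbf v_1$ obeys the WGC. But as $s_2\to\infty$ at fixed $s_1$, the lightest tension falls only as $d^{-2(1-\alpha)/\alpha}$.

## 4 Infinite distance limits without the DASC

At a general boundary, some coordinates $z^i$ reach zero at finite distance. The string selected by Theorem 1 may then have a flow of finite length, and one does not expect it to signal a tower. We now find a light string that is not of this kind.

### 4.1 Short and long strings

For non-empty $I\subset\{1,\dots,N\}$, put $\mathbf e_I=\sum_{i\in I}\mathbf v_i$. Let $q_I(\sigma)=\langle\mathcal Q^2_{\mathbf e_I}\rangle^{1/2}$, evaluated at $s=\sigma\mathbf e_I$. We call $\int_0^\infty q_I\,d\sigma$ the *length of the flow*. It is the usual length when $K$ is shift symmetric, and a root mean square length otherwise.

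Call $I$ *short* if there is a positive $C^2$ function $w$ on some interval $[\sigma_1,\infty)$, $\sigma_1\ge0$, with

$$
w',w''\ge0,\qquad\int_{\sigma_1}^\infty\frac{d\sigma}w<\infty,\qquad\int_{\sigma_1}^\infty w\,q_I^2\,d\sigma<\infty .\tag{4.1}
$$

Otherwise call $I$, and the strings of charge $\mathbf e_I$, *long*.

**Lemma 3.** *If $I$ is short, its flow has finite length. The converse holds if $q_I$ is tame, that is, definable in an o-minimal structure.*

*Proof.* The first claim is Cauchy–Schwarz. For the converse we use that a definable function of one variable has eventually constant sign, as do its derivatives [15].

If $q_I$ eventually vanishes, take $w=(1+\sigma)^2$. Otherwise $w=1/q_I$ is eventually convex or eventually concave. Concavity would give $w\le C(1+\sigma)$ and hence infinite length. So $w$ is eventually convex. It is unbounded, and therefore eventually increasing. Both integrals in (4.1) then equal $\int_{\sigma_1}^\infty q_I\,d\sigma$. ∎

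For tame flows, long therefore means infinitely long. Tameness is used nowhere else.

### 4.2 Finding the light string

Assume in this subsection that all strings of charge $\mathbf 1$ in the region $s\ge0$ obey the WGC with factor $\gamma$. Then $\langle\mathcal Q^2\rangle\ge\gamma^2\langle\mathcal T\rangle^2$, and the integration leading to (2.4) gives

$$
\bar K(y)-\bar K(y+R\mathbf 1)\le\frac2{\gamma^2}\log\big(1+\gamma^2R\,\mathbf 1\cdot\ell(y)\big),\qquad y\ge0 .\tag{4.2}
$$

Let $F_J=\{y\ge0:\ y^i=0\text{ for }i\notin J\}$ be the face of the orthant spanned by $J$. One short flow controls this whole face.

**Lemma 4.** *If $J$ is short, then $\bar K$ and $\hat d$ are bounded on $F_J$.*

The proof is in Appendix B.

**Theorem 2.** *Suppose the strings of charge $\mathbf 1$ obey the WGC with factor $\gamma$. For every $s\ge0$, either $\hat d(s)\le C$, or there is a long set $I$ such that*

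$$
\gamma\,\hat d(s)\le\log\Big(1+\min_{i\in I}s^i\Big)+C,\qquad\langle\mathcal T_{\mathbf e_I}\rangle\le C\,e^{-\gamma\hat d(s)} .\tag{4.3}
$$

*Proof.* If $\{1,\dots,N\}$ is short, Lemma 4 bounds $\hat d$ everywhere. Otherwise relabel so that $s^1\ge\dots\ge s^N$. Let $r$ be the smallest index for which $I=\{1,\dots,r\}$ is long. Then $J=\{1,\dots,r-1\}$ is short or empty.

Put $R=s^r$. If $R=0$, then $s\in F_J$ and $\hat d(s)\le C$. If $R>0$, set

$$
v^i=\min(s^i/R,\,1),\qquad y=s-Rv .
$$

Then $y\in F_J$ and $\mathbf e_I\le v\le\mathbf 1$.

By Lemma 4 and (2.7), both $\hat d(y)$ and $\mathbf 1\cdot\ell(y)$ are bounded uniformly in $y$. Since $s\le y+R\mathbf 1$, monotonicity and (4.2) give

$$
\bar K(y)-\bar K(s)\le\frac2{\gamma^2}\log(1+R)+C .
$$

Lemma 2 therefore applies with a uniformly bounded $A$. Finally, $\hat d(s)\le\hat d(y)+L$ and $\langle\mathcal T_{\mathbf e_I}\rangle\le\tau(R)$. There are finitely many orderings and subsets, so the constants can be chosen independently of them. ∎

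Consider any sequence with $\langle d\rangle\to\infty$, and pass to a subsequence on which $I$ is fixed. By (4.3), every $s^i$ with $i\in I$ diverges. The sequence thus approaches the boundary stratum on which the long strings of charge $\mathbf e_I$ end, and their mean tension falls exponentially. This is the input that the DASC supplies in [4].

**An example.** Take $K=\log(1/s_1+1/s_2)$. This is of the form in Section 3.3 with $n=1$, so $\gamma=\sqrt2$. The elementary flows have $\mathcal Q\sim\sigma^{-3/2}$ and are short. Nevertheless $s_1\ge s_2\to\infty$ is at infinite distance. Theorem 2 selects the charge $(1,1)$, whose tension is at most $1/(2s_2)$.

### 4.3 Restoration of the shift symmetry

The DASC also asserts that a continuous shift symmetry is restored. For the Kähler potential along the string, this follows from the WGC.

**Lemma 5.** *Along any string obeying (2.3),*

$$
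\Big(\int_0^1|K-k(\sigma)|^2\,dx\Big)^{1/2}\le\frac C\sigma,\qquad\sigma\ge1 .
$$

The proof is in Appendix C.

The metric need not become symmetric. Take $K=-\log s+\epsilon\cos(2\pi a)/s^2$, with $s\ge1$ and $0<4\pi^2\epsilon<1$. The metric is

$$
\frac{1-\epsilon\,(4\pi^2-6/s^2)\cos2\pi a}{2s^2}\,(da^2+ds^2).
$$

It depends on $a$ at relative order one for all $s$, so the derivation in [4] does not apply. Yet $\mathcal T=1/(2s)$ and $\mathcal Q=\sqrt2\,\mathcal T$, and Theorem 1(b) gives the SDC.

### 4.4 The global statement

**Corollary.** *Let $\mathcal M$ be covered by the regions $s\ge0$ of finitely many charts. Suppose that in each chart the decay constants are bounded and the strings of charges $\mathbf e_I$ obey the WGC with factor $\gamma$. Then through every point with sufficiently large $d(p)$ there passes a long string with*

$$
\mathcal T(p)\le C\,e^{-\gamma\,d(p)} .
$$

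*In particular, the region where all long strings have $\mathcal T\ge\Lambda^2$, with $\Lambda\le M_{\rm P}$, lies within distance $\frac2\gamma\log(M_{\rm P}/\Lambda)+C$ of $p_0$.*

*Proof.* Lemma 1 and Theorem 2 give a long set $I$ with $\gamma d(p)\le\log(1+R)+C$, where $R=\min_{i\in I}s^i$. For large $d(p)$ this forces $R\ge1$. The string of charge $\mathbf e_I$ through $p$ extends backwards by $R$ inside $s\ge0$. So (2.4) gives $\mathcal T(p)\le1/(\gamma^2R)$. ∎

Some condition on the axion circles is necessary for a pointwise statement. Start from $K=-\log s$, with $s\ge1$. For each $k\ge1$, add to the conformal factor a smooth, non-negative, rotationally symmetric bump supported within $1/4$ of $t=2^ki$. Give it area $4^{-k}$ and radial length at least $k^2$. This is possible because a density $\eta/r^2$ spread over $h$ e-folds of the radius has area $2\pi\eta h$ and radial length $\sqrt\eta\,h$.

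The logarithmic potential of the bumps is bounded above, so we still have a chart. The tension remains of order $1/s$ and $\mathcal Q$ only increases, so the WGC holds with some positive factor. But the centres of the bumps have $d\ge k^2$ and $\mathcal T\ge2^{-k-1}$. The pointwise bound fails there, while the averaged bound (3.2) holds.

## 5 Corrections and supersymmetric valleys

Let $P$ be positive on the open orthant, homogeneous of degree $n>0$, and non-decreasing in each variable. Suppose that on a chart

$$
K=-\log P(s_0+s)+O(1),\qquad s_0^i>2 .\tag{5.1}
$$

The bounded term may depend on the axions, and its derivatives may dominate the metric.

We also consider loci cut out by holomorphic equations in the $z^i$, such as F-term conditions from a non-perturbative superpotential. The intrinsic distance on such a locus can exceed the ambient one, so the SDC is not automatically inherited [6,16]. Shift symmetries are not inherited either.

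**Theorem 3.** *Assume (5.1) and put $\gamma=\sqrt{2/n}$.*

*(a) The bounds (3.2) hold. The pointwise bound (3.3) holds if $K$ is shift symmetric or the decay constants are bounded.*

*(b) Suppose the components $K_{i\bar\jmath}$ are bounded. Let $Y$ be an irreducible analytic subvariety of the polydisc $|z^i|<e^{4\pi}$ that meets $X$. Let $d_Y$ be the distance from a fixed point, measured along paths in $Y\cap X$. Then*

$$
\min_j\mathcal T_j(p)\le C\,e^{-\gamma\,d_Y(p)}\qquad\text{for all }p\in Y\cap X\text{ with }s\ge0 .
$$

*Proof.* (a) Write $R=\max(0,s^1,\dots,s^N)$. Monotonicity and homogeneity of $P$ give

$$
K\ge-n\log(1+R)-C .\tag{5.2}
$$

So (2.5) holds with $\gamma^2=2/n$.

Next, follow the elementary string through $p$ backwards by $s^j/2$. Its tension is at least $\mathcal T_j(p)$ on this stretch, so $k$ drops along it by at least $s^j\mathcal T_j(p)$. On the other hand $P(s_0+s-\tfrac12s^j\mathbf v_j)\ge2^{-n}P(s_0+s)$, so the drop is at most $n\log2+C$. Hence

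$$
s^j\,\mathcal T_j(p)\le C .\tag{5.3}
$$

Theorem 1 now applies.

(b) By resolution of singularities [13], there is a proper surjective holomorphic map from a connected complex manifold onto $Y$, under which the preimage of $\prod_iz^i=0$ is a normal crossing divisor. The preimage of $\{|z^i|\le1\}$ is compact. It is therefore covered by finitely many small polydiscs with coordinates $(\hat z^b,\chi)$, in which

$$
z^i=u^i(\hat z,\chi)\prod_b(\hat z^b)^{m^i_b},\qquad m^i_b\ge0,\quad\sum_im^i_b\ge1 .
$$

Here the $u^i$ are holomorphic and nowhere zero, and $\chi$ ranges over a compact set. If no $\hat z^b$ occurs, then $d_Y$ is bounded on the polydisc.

Otherwise, at fixed $\chi$ we have a chart with image in $Y$, and $s^i=\sum_bm^i_b\hat s^b+O(1)$. With $\hat R=\max_b\hat s^b$, this gives

$$
R\le C(1+\hat R),\qquad\hat R\le R+C .
$$

So (5.2) holds with $\hat R$ in place of $R$. Apply Lemma 2 in this chart, with $y=0$ and $v=\hat s/\hat R$. The constants $A$ and $D_0$ are uniform in $\chi$ by compactness.

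The derivatives $\partial t^i/\partial\hat a^b$ are bounded, so the decay constants of the new chart are bounded. All paths used in Lemma 1 lie in $Y\cap X$. Therefore

$$
\gamma\,d_Y(p)\le\log(1+\hat R)+C\le\log(1+R)+C .
$$

For $R\ge1$ the claim follows from (5.3). For $R\le1$ both $d_Y$ and the tensions are bounded. ∎

Part (a) improves on (1.1) even for one field. Take $K=-\log s+\epsilon\sin\log s$ with $0<\epsilon<1/\sqrt2$. With $u=\log s$,

$$
\frac{\mathcal Q^2}{\mathcal T^2}=\frac{2\,(1-\epsilon\cos u-\epsilon\sin u)}{(1-\epsilon\cos u)^2}.
$$

The best constant WGC factor tends to zero as $\epsilon\to1/\sqrt2$, and with it the rate given by (1.1). Theorem 3 gives $\gamma=\sqrt2$ for every $\epsilon$.

## 6 Conclusions

The WGC for strings enters the SDC through a single fact: the Kähler potential falls at most logarithmically. Plurisubharmonicity carries this bound from one string solution to the axion average on the whole cone. Convexity then turns it into a bound on distances and tensions with no loss in the rate. This is why neither the shift symmetry nor the DASC has to be assumed, and why bounded corrections and supersymmetric valleys cause no difficulty.

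We have not proved the DASC in full. We assume a boundary described by punctured polydiscs, and we obtain shift symmetry for $K$ along the string but not for the metric, where it can fail. A flow of infinite length also need not end at infinite geodesic distance, since Kähler metrics can have shortcuts [9]. It remains open whether the WGC, perhaps combined with finiteness of the volume, forces the boundary to take the form assumed here.

## A Means and maxima

A subharmonic function that is bounded above on a punctured disc extends subharmonically across the puncture. It therefore obeys the maximum principle and the Poisson inequality. Applying the maximum principle one variable at a time gives the first part of (3.4).

The Poisson kernel at relative radius at most $e^{-2\pi}$ is at least $(1-e^{-2\pi})/(1+e^{-2\pi})=\tanh\pi$. Moreover $m(\sigma)-K\ge0$ on the torus $s=\sigma\mathbf 1$. Apply the Poisson inequality in each variable, at a point where $m(\sigma+1)$ is attained. This gives

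$$
m(\sigma)-m(\sigma+1)\ge(\tanh\pi)^N\big(m(\sigma)-\bar K(\sigma\mathbf 1)\big).
$$

For each $a$, the maximum over $x$ of $K(a+(x+i\sigma)\mathbf 1)$ is convex in $\sigma$, by the three-circles theorem. Hence $m$ is convex, and the left side is at most $m(0)-m(1)$. This proves the second part of (3.4).

## B Faces spanned by short strings

Let $J$ be short, with weight $w$. For $y\in F_J$ put $f_y(\sigma)=\bar K(y+\sigma\mathbf e_J)$. These functions are convex and non-increasing, and $f_0''=2q_J^2$.

*The potential is bounded.* By (4.2), $f_0(\sigma)\ge\bar K(\sigma\mathbf 1)\ge-C\log(2+\sigma)$. Hence $f_0'\to0$. The weight is convex, non-decreasing and non-constant, so it grows at least linearly. It follows from (4.1) that

$$
f_0(\sigma_1)-f_0(\infty)=\int_{\sigma_1}^\infty(\sigma-\sigma_1)f_0''\,d\sigma<\infty .
$$

Write $K_J=f_0(\infty)$ and $|y|=\max_iy^i$. Monotonicity gives

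$$
K_J\le f_0(\sigma+|y|)\le f_y(\sigma)\le f_0(\sigma).
$$

Thus $\bar K$ is bounded on $F_J$, and $\delta_y=f_y-K_J$ satisfies $0\le\delta_y\le\delta_0$. Both $\delta_y$ and $f_y'$ tend to zero. By (2.7), $|f_y'|\le C$ uniformly in $y$ and $\sigma$.

*The rays have uniformly bounded length.* We have $\delta_y(\sigma)=\int_\sigma^\infty(\sigma'-\sigma)f_y''(\sigma')\,d\sigma'$. Taylor's formula for $w$ and Tonelli's theorem then give

$$
\int_{\sigma_1}^\infty w f_y''\,d\sigma=w(\sigma_1)\,|f_y'(\sigma_1)|+w'(\sigma_1)\,\delta_y(\sigma_1)+\int_{\sigma_1}^\infty w''\delta_y\,d\sigma .
$$

For $y=0$ the left side is finite, so $\int w''\delta_0<\infty$. Since $w''\ge0$ and $\delta_y\le\delta_0$, the right side is bounded uniformly in $y$. By Cauchy–Schwarz, the $G$-length of the ray $y+\sigma\mathbf e_J$, $\sigma\ge0$, is at most

$$
\Big(\tfrac12\sigma_1|f_y'(0)|\Big)^{1/2}+\Big(\tfrac12\int_{\sigma_1}^\infty wf_y''\,d\sigma\int_{\sigma_1}^\infty\frac{d\sigma}w\Big)^{1/2}\le C .
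$$

*The rays approach each other.* By Cauchy–Schwarz again, the squared length of the segment from $\sigma\mathbf e_J$ to $\sigma\mathbf e_J+y$ is at most

$$
y\cdot\big(\ell(\sigma\mathbf e_J)-\ell(\sigma\mathbf e_J+y)\big)\le\tfrac12\,|y|\,|f_0'(\sigma)| .
$$

This tends to zero as $\sigma\to\infty$ at fixed $y$. Going out along the ray from $0$, across this segment, and back along the ray from $y$ shows that $\hat d(y)\le C$. This proves Lemma 4.

## C Fourier modes along a string

On the string put $g=\frac12(\partial_x^2+\partial_\sigma^2)K\ge0$. Let $k_\nu(\sigma)$ and $g_\nu(\sigma)$ be the Fourier coefficients of $K$ and $g$ in $x$. For $\nu\ne0$ and $\mu=2\pi|\nu|$,

$$
k_\nu''-\mu^2k_\nu=2g_\nu,\qquad|g_\nu|\le\mathcal Q^2 .
$$

Since $K$ is bounded above, (2.5) gives $\int_0^1|K|\,dx\le C\log(2+\sigma)$. So $k_\nu$ has no exponentially growing mode, and

$$
k_\nu(\sigma)=A_\nu e^{-\mu\sigma}-\frac1\mu\int_0^\infty e^{-\mu|\sigma-\sigma'|}\,g_\nu(\sigma')\,d\sigma' .
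$$

Setting $\sigma=0$ gives $|A_\nu|\le|k_\nu(0)|+\mathcal T(0)/\mu$, which is square summable in $\nu$. Split the integral at $\sigma'=\sigma/2$ and use $\mathcal Q^2=-\mathcal T'$ together with (2.4). This gives

$$
|k_\nu(\sigma)|\le|A_\nu|\,e^{-2\pi\sigma}+\frac1\mu\Big(\mathcal T(0)\,e^{-\pi\sigma}+\frac2{\gamma^2\sigma}\Big).
$$

Parseval's identity proves Lemma 5.

## References

[1] C. Vafa, *The string landscape and the swampland*, hep-th/0509212.

[2] N. Arkani-Hamed, L. Motl, A. Nicolis and C. Vafa, *The string landscape, black holes and gravity as the weakest force*, hep-th/0601001.

[3] H. Ooguri and C. Vafa, *On the geometry of the string landscape and the swampland*, hep-th/0605264.

[4] S. Lanza, F. Marchesano, L. Martucci and I. Valenzuela, *Swampland Conjectures for Strings and Membranes*, arXiv:2006.15154.

[5] S. Lanza, F. Marchesano, L. Martucci and I. Valenzuela, *The EFT stringy viewpoint on large distances*, arXiv:2104.05726; *Large Field Distances from EFT strings*, arXiv:2205.04532.

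[6] T. W. Grimm, S. Lanza and C. Li, *Tameness, Strings, and the Distance Conjecture*, arXiv:2206.00697.

[7] A. Grieco, I. Ruiz and I. Valenzuela, *EFT strings and dualities in 4d $\mathcal N=1$*, arXiv:2504.16984; *EFT (String) Tower Building*, arXiv:2607.21700.

[8] L. Kaufmann, J. Monnee, T. Weigand and M. Wiesner, *Quantum obstructions for $N=1$ infinite distance limits*, Parts I and II, arXiv:2603.12315 and arXiv:2603.13470.

[9] J. Monnee, *No Shortcuts to Infinity: Weil–Petersson Distance in Calabi–Yau Complex Structure Moduli Space*, arXiv:2610.00470.

[10] Yu. Nesterov and A. Nemirovski, *Primal central paths and Riemannian distances for convex sets*, Found. Comput. Math. 8 (2008) 533. See also Yu. Nesterov and M. J. Todd, Found. Comput. Math. 2 (2002) 333.

[11] Y. Li, *On collapsing Calabi–Yau fibrations*, J. Differential Geom. 117 (2021) 451; V. Guedj, H. Guenancia and A. Zeriahi, *Diameter of Kähler currents*, arXiv:2310.20482.

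[12] C. O. Kiselman, *Attenuating the singularities of plurisubharmonic functions*, Ann. Polon. Math. 60 (1994) 173.

[13] H. Hironaka, Ann. of Math. 79 (1964) 109. For the analytic case see E. Bierstone and P. Milman, Invent. Math. 128 (1997) 207.

[14] B. R. Greene, A. Shapere, C. Vafa and S.-T. Yau, *Stringy cosmic strings and noncompact Calabi–Yau manifolds*, Nucl. Phys. B337 (1990) 1.

[15] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[16] J. Calderón-Infante, A. M. Uranga and I. Valenzuela, *The Convex Hull Swampland Distance Conjecture and Bounds on Non-geodesics*, arXiv:2012.00034.
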